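\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{\bar w}
\newcommand{\bH}{\bar H}

\title{The heavy-traffic threshold for chaos\\ in the supermarket model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The supermarket model has $n$ exponential servers of rate 1. Jobs arrive
at rate $\lambda n$, and each is sent to the shortest of $d\ge2$ randomly
sampled queues. For fixed $\lambda<1$ and $d$, the equilibrium queue
lengths are asymptotically independent and have an explicit mean-field
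law.

We let $\lambda$ and $d$ depend on $n$ in an arbitrary way, and show that
each of these two conclusions holds if and only if
$n(1-\lambda)\to\infty$. For fixed $d$ we show that the error in the
mean-field law has exact order $1/(n(1-\lambda))$, and we prove a
conjecture of Eschenfeldt and Gamarnik on the numbers of short queues in
equilibrium.
\end{abstract}

\section{Introduction}

The supermarket model has three parameters: a number $n$ of servers, an
integer $d\ge2$, and a \emph{load} $\lambda\in(0,1)$. Every server has
its own queue, and the service times are independent and exponential with
mean 1. The arrivals form a Poisson process of rate $\lambda n$. An
arriving customer draws a list of $d$ queues, independently and
uniformly, and enters the first queue of minimum length on that list.

Suppose first that $\lambda$ and $d$ are fixed. Vvedenskaya, Dobrushin
and Karpelevich~\cite{vdk} and Mitzenmacher~\cite{mitz} found that in
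equilibrium the proportion of queues of length at least $k$ tends to
\[
 v_k=\lambda^{(d^k-1)/(d-1)}.
\]
Graham~\cite{graham} proved \emph{chaos}, which means that any fixed
number of queues are asymptotically independent. Luczak and
McDiarmid~\cite{lm07} showed that both statements hold with error
$n^{-1}$ up to logarithmic factors, and Gast~\cite{gast} obtained errors
$O(n^{-1})$ for expectations.

The formula for $v_k$ is of most interest in heavy traffic, where it
predicts a delay of about $\log_d\frac1{1-\lambda}$ in place of
$\frac1{1-\lambda}$. It has been an open problem to decide how fast
$\lambda$ may tend to 1 before this prediction fails; see~\cite{survey}
for a survey of the area. To describe the known cases, take
$1-\lambda=n^{-\alpha}$. For $d=2$, Ying~\cite{ying} justified the
approximation when $\alpha<1/5$. For fixed $d$ and $\alpha\le1/2$,
Eschenfeldt and Gamarnik~\cite{eg} gave a lower bound on the equilibrium
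queue lengths and found the transient dynamics of the short queues. They
conjectured that the fixed point of these dynamics describes the
equilibrium.

More is known when $d$ grows. Brightwell, Fairthorne and
Luczak~\cite{bfl} treat a range of cases in which $d$ is a power of $n$.
Varma, Castro and Maguluri~\cite{vcm} treat $\alpha<1/2$ for certain
growing sequences $d$. Liu and Ying~\cite{ly20,ly22} allow any
$\alpha<1$, provided that $d$ exceeds $n^{\alpha}$ by logarithmic
factors. Other heavy-traffic limits for load balancing are studied
in~\cite{gw,kal,you}.

Here we solve the problem for all $\lambda$ and $d$. The answer depends
only on
\[
 \beta=n\eps,\qquad\mbox{where }\eps=1-\lambda,
\]
which is the expected number of idle servers.

The method comes from Luczak and McDiarmid~\cite{lm06,lm07}. A coupling
that does not increase $l_1$-distance gives concentration for Lipschitz
functions of the queue lengths, and concentration closes the equilibrium
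moment equations. They reach equilibrium through a bound on the mixing
time, which deteriorates as $\lambda\to1$. We use the same coupling to
compare an exponential tilt of the equilibrium with the equilibrium at a
nearby load. The resulting inequality needs no mixing estimate and does
not involve $d$.

We write $Y=(Y(1),\ldots,Y(n))$ for the equilibrium vector of queue
lengths, counting customers in service. Its law is exchangeable. Let
$u_k$ be the proportion of queues of length at least $k$, and put
$w_k=1-u_k$ and $\bw_k=1-v_k$. The law of a random variable $X$ is
$\cL(X)$, total variation distance is $\dtv$, and $\cL_{\lambda,d}$ is
the law on $\mathbb Z_+$ that gives mass $v_k$ to $[k,\infty)$. The
letters $C$ and $\beta_0$ denote absolute constants, while $c_d$ and
$C_d$ denote positive constants depending only on $d$. Their values may
change from line to line.

\subsection{Single queues}

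The error in the predicted mean queue length is
\[
 \Delta=\E[Y(1)]-\sum_{k\ge1}v_k .
\]
Our first theorem bounds it uniformly in all three parameters.

\begin{theorem}\label{thm.all}
For all $n$, $d$ and $\lambda$ with $\beta\ge\beta_0$,
\[
 \dtv(\cL(Y(1)),\cL_{\lambda,d})\le\Delta\le C\beta^{-1/8}.
\]
\end{theorem}

For example, let $1-\lambda=n^{-\alpha}$ with any $0<\alpha<1$. If $d$ is
fixed, the mean queue length is $\alpha\log_dn+O(1)$. If
$d=\lfloor n^{\gamma}\rfloor$ and $\alpha/\gamma$ is not an integer, a
typical queue has length $\lceil\alpha/\gamma\rceil$ with probability
tending to 1.

For fixed $d$ we can find the exact order of the error. This order is the
one suggested by the numerical work of Gast and Van Houdt~\cite{gvh}.

\begin{theorem}\label{thm.fixed}
If $\beta\ge\beta_0$ then $\Delta\le C_d/\beta$. If also
$\lambda\ge1/2$, then
\[
 \dtv(\cL(Y(1)),\cL_{\lambda,d})\ge c_d/\beta .
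\]
\end{theorem}

In heavy traffic the short queues are rare, so for them it is the
relative error that matters.

\begin{theorem}\label{thm.short}
If $\beta\ge\beta_0$, then $\E|w_k/\bw_k-1|\le C_d\beta^{-1/2}$ for every
$k\ge1$. In particular, if $d$ and $k$ are fixed, $\lambda\to1$ and
$n(1-\lambda)\to\infty$, then
\[
 \frac{1-u_k}{1-\lambda}\to\frac{d^k-1}{d-1}\qquad\mbox{in }L^1 .
\]
\end{theorem}

This proves the conjecture of~\cite{eg}, and extends it from
$\alpha\le1/2$ to all $\alpha<1$.

\subsection{Collections of queues}

Let $\cL^{(r)}$ denote the joint law of $Y(1),\ldots,Y(r)$.

\begin{theorem}\label{thm.chaos}
For all $n$, $d$, $\lambda$ and $1\le r\le n$,
\[
 \dtv(\cL^{(r)},\cL_{\lambda,d}^{\otimes r})\le
 \min\left\{C\left(r\beta^{-1/8}+r^2/n\right),\ C_d\,r^2/\beta\right\}.
\]
\end{theorem}

The condition $\beta\to\infty$ is also necessary, whatever the number of
choices.

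\begin{theorem}\label{thm.iff}
Let $d=d(n)\ge2$ and $\lambda=\lambda(n)\in(0,1)$ be arbitrary sequences.
As $n\to\infty$, the following are equivalent.
\begin{description}
\item[(a)] $n(1-\lambda)\to\infty$.
\item[(b)] $\dtv(\cL^{(r)},\cL_{\lambda,d}^{\otimes r})\to0$ for each
fixed $r$.
\item[(c)] $\dtv(\cL(Y(1)),\cL_{\lambda,d})\to0$.
\item[(d)] $\dtv(\cL^{(2)},\cL(Y(1))^{\otimes2})\to0$.
\end{description}
\end{theorem}

\begin{corollary}\label{cor.wait}
The equilibrium probability that a customer has to wait tends to 0 if and
only if $\lambda^d\to0$ and $n(1-\lambda)\to\infty$.
\end{corollary}

We do not claim that the exponent $1/8$ is optimal. Nor do we study the
longest queue, about which~\cite{bfl,vcm} give precise information in
their ranges of parameters.

\section{Preliminaries}

We first record the equilibrium equations. Let $\cG$ be the generator of
the queue-lengths process. Its jump rates are bounded, so
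$\E[\cG\phi]=0$ for every integrable function $\phi$. The total number of
customers has finite mean~\cite[Lemma 2.4]{lm07}. Put
$g(w)=1-(1-w)^d$. Taking $\phi=\sum_{j>k}u_j$ gives, for $k\ge0$,
\begin{equation}\label{eq.flux}
 \E u_{k+1}=\lambda\E[u_k^d],\qquad\mbox{that is,}\qquad
 \E w_{k+1}=\eps+\lambda\E[g(w_k)].
\end{equation}
Since $v_{k+1}=\lambda v_k^d$, Jensen's inequality and induction give the
known bound $\E u_k\ge v_k$ (compare~\cite{eg}). For $k\ge1$ define
\[
 z_k=u_k-v_k,\qquad r_k=\E z_k/\bw_k=1-\E w_k/\bw_k .
\]
Then $0\le r_k\le1$, $r_1=0$ and $\Delta=\sum_k\E z_k$. As $\cL(Y(1))$
stochastically dominates $\cL_{\lambda,d}$, their Wasserstein distance is
$\Delta$. Hence their total variation distance is at most $\Delta$.

We shall also use $H_k=\sum_{j\le k}w_j$ and
$\bH_k=\sum_{j\le k}\bw_j$, so that $\E H_k\le\bH_k$. Observe that
\begin{equation}\label{eq.H}
 H_k\mbox{ jumps by }
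 \begin{cases}
 +1/n&\mbox{at rate }n(w_{k+1}-w_1),\\
 -1/n&\mbox{at rate }n\lambda g(w_k).
 \end{cases}
\end{equation}

Let $s_k=-\ln v_k$. For $k\ge1$ we have
\begin{equation}\label{eq.s}
 s_{k+1}\ge ds_k,\qquad \eps\le\bw_k\le\min\{s_k,\eps d^k\}.
\end{equation}
Also $\bH_k\le2s_k\le2s_{k+1}/d$, and so
\begin{equation}\label{eq.small}
 \bw_{k+1}\le\tfrac12\quad\mbox{implies}\quad
 s_{k+1}\le2\bw_{k+1}\ \mbox{ and }\ \bH_k\le4\bw_{k+1}/d .
\end{equation}

We often vary the load while keeping $n$ and $d$ fixed. We then write
$\E_\mu$, $r_k(\mu)$, $\Delta(\mu)$ and so on for quantities at load
$\mu$; unmarked symbols refer to load $\lambda$. Replacing $\lambda$ by
$\lambda^c$ replaces $v_k$ by $v_k^c$. By concavity, it multiplies each
of $\beta$, $\bw_k$ and $\bH_k$ by a factor between 1 and $c$.

Now construct the process from a Poisson stream of arrivals with their
lists, and a Poisson stream of potential departures at each queue. The
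next lemma is due to Luczak and McDiarmid; see~\cite[Lemma 2.3]{lm07}.
Vectors are compared co-ordinate by co-ordinate.

\begin{lemma}\label{lem.coupling}
Let $X$ and $X'$ be driven by the same streams. Then $\|X_t-X'_t\|_1$ is
non-increasing, and if $X_0\le X'_0$ then $X_t\le X'_t$ for all $t$.
\end{lemma}

Clearly the order is still preserved if $X'$ receives extra arrivals or
$X$ receives extra departures. In particular, the equilibrium law is
stochastically increasing in the load.

The following concentration inequality is our main tool. Its proof
combines Lemma~\ref{lem.coupling} with three classical devices: Doob's
transform, a comparison of jump rates in the manner of Holley, and
Herbst's integration of the logarithmic moment generating function. Let
$e_j$ be the $j$th unit vector.

\begin{lemma}\label{lem.tilt}
Let $0<\lambda<\mu<1$ and $0\le A\le\frac n2\ln(\mu/\lambda)$. Let
$f:\mathbb Z_+^n\to\mathbb R$ satisfy $|f(x+e_j)-f(x)|\le1/n$ for all $x$
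and $j$.
\begin{description}
\item[(a)] If $f$ is increasing, then
$\E_\lambda[e^{Af}]\le\exp(A\E_\mu f)$.
\item[(b)] If $f$ and $F\ge0$ are bounded and decreasing, then
$\E_\mu[Fe^{Af}]\le\E_\lambda[F]\exp(A\E_\lambda f)$.
\end{description}
\end{lemma}

\begin{proof}
Let $\theta=A/n$, so that $\lambda e^{2\theta}\le\mu$.

(a) Run the process $X$ at load $\lambda$ from the empty state up to time
$T$. Let $Q$ be the law of its path, reweighted in proportion to
$e^{Af(X_T)}$. Put $h_t(x)=\E[e^{Af(X_T)}\mid X_t=x]$. By
Lemma~\ref{lem.coupling},
\[
 h_t(x)\le h_t(x+e_j)\le e^{\theta}h_t(x).
\]
Under $Q$ the process is a Markov chain in which the rate of each
transition $x\to x'$ at time $t$ is multiplied by $h_t(x')/h_t(x)$. Thus
each list arrives at no more than $e^{\theta}$ times its usual rate, and
each non-empty queue is served at rate at least $e^{-\theta}$.

Let $Z$ be the supermarket process, started empty, with arrival rate
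$n\lambda e^{\theta}$ and service rate $e^{-\theta}$. We may realise $X$
under $Q$ by thinning the arrivals of $Z$ and adding to its potential
departures. Then $X_T\le Z_T$, and so $\E_Qf(X_T)\le\E f(Z_T)$.

The same $Z$ serves when $A$ is replaced by any $A'\in[0,A]$, and
$\E_Qf(X_T)$ is then the derivative of $\ln\E e^{A'f(X_T)}$ with respect
to $A'$. Integrating,
\[
 \E e^{Af(X_T)}\le\exp(A\E f(Z_T)).
\]
Now $Z$ is a time change of the process with load
$\lambda e^{2\theta}\le\mu$, so $\E f(Z_T)\le\E_\mu f$. Let $T\to\infty$
and use Fatou's lemma.

(b) Run $X$ at load $\mu$. This time
$e^{-\theta}h_t(x)\le h_t(x+e_j)\le h_t(x)$. So under $Q$ we can arrange
that $X_T\ge Z_T$, where $Z$ has arrival rate $n\mu e^{-\theta}$ and
service rate $e^{\theta}$. As before,
\[
 \E[F(X_T)e^{Af(X_T)}]=\E_Q[F(X_T)]\;\E e^{Af(X_T)}
 \le\E[F(Z_T)]\exp(A\E f(Z_T)).
\]
Let $T\to\infty$, and note that $Z$ has load
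$\mu e^{-2\theta}\ge\lambda$.
\end{proof}

Since $\ln(1/\lambda)\ge\eps$, we may take $A=\eta\beta/2$ for either of
the pairs of loads $(\lambda,\lambda^{1-\eta})$ and
$(\lambda^{1+\eta},\lambda)$. We shall always do so. The bound
$\E u_k\ge v_k$ holds at every load, so one side of the concentration
that we need follows at once.

\begin{lemma}\label{lem.lower}
We have $\E[(z_k^-)^4]\le C\bw_k^2/\beta^2$ for each $k\ge1$, and
$\E\|z^-\|_1^2\le C/\beta$. Consequently
$\E\|z\|_1\le\Delta+C\beta^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\tau_k=s_ke^{-s_k}$, which is at most $\bw_k$. For $\eta>0$ we have
\[
 \E_{\lambda^{1+\eta}}w_k\le1-v_k^{1+\eta}\le\bw_k+\eta\tau_k .
\]
Apply Lemma~\ref{lem.tilt}(b) with $f=w_k$ and $F=1$. Taking
$\eta=t/(2\tau_k)$, we find
\[
 \pr(z_k<-t)\le\exp\left(-\tfrac12\eta\beta(t-\eta\tau_k)\right)
 =\exp\left(-\beta t^2/(8\tau_k)\right).
\]
This gives the first bound. Since $s_{k+1}\ge2s_k$ we have
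$\sum_k\tau_k^{1/2}\le C$, so Minkowski's inequality gives the second.
Finally, $\E\|z\|_1=\Delta+2\E\|z^-\|_1$.
\end{proof}

\section{The length of a single queue}

\subsection{Any number of choices}

Our aim in this subsection is Theorem~\ref{thm.all}. We follow the
relative error $r_k$ upwards from $r_1=0$. The difficulty is that $\bw_k$
may be far smaller than the fluctuations permitted by
Lemma~\ref{lem.lower}, and may remain so for many more than $\beta$
values of $k$. The first lemma deals with all of these low levels
together.

\begin{lemma}\label{lem.low}
If $\beta\ge1$ and $\bw_j\le1/2$, then $r_j\le C(\bw_j+\beta^{-1/2})$.
\end{lemma}

\begin{proof}
Let $1\le k<j$, and write $\bw=\bw_{k+1}$. By~(\ref{eq.H})
and~(\ref{eq.flux}), the identity $\E[\cG H_k^2]=0$ gives
\begin{equation}\label{eq.king}
 \lambda\E[H_kg(w_k)]\le\E[H_kw_{k+1}]+\bw/n .
\end{equation}

To bound the right side, let $\eta=(\beta\bw)^{-1/2}$ and
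$A=\eta\beta/2$. By Lemma~\ref{lem.tilt}(b),
\[
 \E[H_ke^{Aw_{k+1}}]\le(1+\eta)\bH_k\,e^{A(1+\eta)\bw}.
\]
Use the inequality $x\le c+A^{-1}e^{A(x-c)}$ with $x=w_{k+1}$ and
$c=(1+\eta)\bw+A^{-1}\ln(1+\eta)$. As $\ln(1+\eta)\le\eta^{1/2}$, we
obtain
\begin{equation}\label{eq.sb}
 \E[H_kw_{k+1}]\le\bH_k(c+A^{-1})
 \le\bH_k\left(\bw+5\bw^{1/4}\beta^{-1/2}\right).
\end{equation}

Next, $g(w)\ge dw(1-g(w))$, $w_k\le H_k$ and
$\bw\le\eps+\lambda d\bw_k$. So by~(\ref{eq.flux}),
\[
 \E w_{k+1}\ge\eps+\lambda d\,\E w_k-\lambda d\,\E[H_kg(w_k)]
 \ge(1-r_k)\bw-\lambda d\,\E[H_kg(w_k)].
\]
Divide by $\bw$ and use~(\ref{eq.king}), (\ref{eq.sb})
and~(\ref{eq.small}), to get
\[
 r_{k+1}\le r_k+4\bw+20\bw^{1/4}\beta^{-1/2}+d/n .
\]
Here $d/n\le s_{k+1}/(ns_1)\le2\bw/\beta$. Now sum over $k<j$. The sums
are geometric, since $s_k/2\le\bw_k\le s_k$ and $s_{k+1}\ge2s_k$ in this
range.
\end{proof}

Once $\bw_k$ is not too small, we can climb one level at the price of a
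slight change in the load.

\begin{lemma}\label{lem.step}
Let $k\ge1$, $0<\eta\le1/2$ and $\mu=\lambda^{1-\eta}$. Then
\[
 r_{k+1}\le r_k(\mu)+2\eta+\exp(-\eta^2\beta\bw_k/2).
\]
\end{lemma}

\begin{proof}
We have $\E_\mu w_k\ge(1-r_k(\mu)-\eta)\bw_k$. Let $c=1-r_k(\mu)-2\eta$;
we may assume that $c>0$. By Lemma~\ref{lem.tilt}(a) with $f=u_k$,
\[
 \pr(w_k<c\bw_k)\le\pr(u_k>\E_\mu u_k+\eta\bw_k)
 \le\exp(-\eta^2\beta\bw_k/2).
\]
The function $\eps+\lambda g$ is non-negative, increasing and concave, so
it is at least $c\bw_{k+1}$ on $[c\bw_k,1]$. The result follows
from~(\ref{eq.flux}).
\end{proof}

When $d$ is large, $\bw_k$ may be too small for Lemma~\ref{lem.step}
while $\bw_{k+1}$ is too large for Lemma~\ref{lem.low}. In that case we
use the drift of $H_k$ to transfer concentration from level $k+1$ down to
level $k$.

\begin{lemma}\label{lem.jump}
Let $k\ge1$, $0<\delta\le1/4$ and $\mu=\lambda^{1-\delta}$. Suppose that
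$\beta\ge\delta^{-7}/2$, $\bw_k\le\delta^4$ and $\bw_{k+1}\ge\delta/2$.
Then $r_{k+1}\le r_k(\mu)+C\delta$.
\end{lemma}

\begin{proof}
We have $\eps\le\delta^4$ and $\delta/2\le\eps+d\bw_k\le2d\delta^4$.
Hence $1/d\le4\delta^3$, and by~(\ref{eq.small})
\begin{equation}\label{eq.Hk}
 \bH_{k-1}\le16\delta^3\bw_k,\qquad\bH_k\le2\bw_k .
\end{equation}
Put $b=\E w_{k+1}$ and $c=(b+2\delta^2)/(\bw_{k+1}-\eps)$. If $c>1$ then
$r_{k+1}\le(\eps+2\delta^2)/\bw_{k+1}\le6\delta$, and we are done. So
suppose that $c\le1$. Then $b\ge c\bw_{k+1}-3\delta^2$, so
\begin{equation}\label{eq.c}
 1-r_{k+1}\ge c-6\delta .
\end{equation}
Let $h=c\bw_k$. By concavity,
$\mu g(h)\ge c\lambda g(\bw_k)=b+2\delta^2$.

Now work at load $\mu$, and let $J=(H_k-h)^+$. By~(\ref{eq.H}), the
identity $\E_\mu[\cG J^2]=0$ implies
\[
 0\le\E_\mu\left[J\,(w_{k+1}-\mu g(w_k))\right]+1/n .
\]
The factor multiplying $J$ is always at most 1. It is at most $-\delta^2$
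if $w_k\ge h$ and $w_{k+1}\le b+\delta^2$. Therefore
\[
 \delta^2\E_\mu J\le1/n+2\E_\mu[J;\,w_k<h]
 +2\E_\mu[J;\,w_{k+1}>b+\delta^2].
\]
We bound the three terms in turn. First, $1/n\le\bw_k/\beta$. Second, if
$w_k<h$ then $J\le H_{k-1}$, and
$\E_\mu H_{k-1}\le\E H_{k-1}\le\bH_{k-1}$. Third, $J\le H_k$, and
Lemma~\ref{lem.tilt}(b) with $F=H_k$ and $f=w_{k+1}$ gives
\[
 \E_\mu[H_k;\,w_{k+1}>b+\delta^2]\le\bH_k\,e^{-\delta^3\beta/2}.
\]
With~(\ref{eq.Hk}), these bounds give $\E_\mu J\le C\delta\bw_k$. Hence
\[
 (1-r_k(\mu)-\delta)\bw_k\le\E_\mu w_k\le h+\E_\mu J
 \le(c+C\delta)\bw_k ,
\]
and~(\ref{eq.c}) completes the proof.
\end{proof}

\begin{proposition}\label{prop.r}
If $\beta\ge\beta_0$ then $\sup_kr_k\le C\beta^{-1/7}\ln\beta$.
\end{proposition}

\begin{proof}
Let $\delta=\beta^{-1/7}$. Let $j$ be the largest $k\ge1$ with
$\bw_k\le\delta$, or $j=1$ if there is none. Let $\kappa$ be the least
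$k$ with $v_k\le\delta$. Since $s_{j+1}>\delta$ and $s_k$ at least
doubles at each step, $\kappa-j\le C\ln\beta$.

For $k\le j$ we use Lemma~\ref{lem.low}, or the fact that $r_1=0$. Now
let $j<k\le\kappa$, and put
\[
 \lambda_i=\lambda^{(1-\delta)^{k-i}}\qquad(j\le i\le k).
\]
If $\beta_0$ is large, all these exponents lie in $[1/2,1]$. So at each
load $\lambda_i$, the quantities $\beta,\bw_1,\bw_2,\ldots$ are between
one half of, and equal to, their values at $\lambda$. As before,
$r_j(\lambda_j)\le C\delta$. For $j\le i<k$ we claim that
\[
 r_{i+1}(\lambda_{i+1})\le r_i(\lambda_i)+C\delta .
\]
If $\bw_i(\lambda_{i+1})>\delta^4$, this is Lemma~\ref{lem.step} with
$\eta=\delta$. Otherwise it is Lemma~\ref{lem.jump}, which applies
because $\bw_{i+1}(\lambda_{i+1})\ge\delta/2$. Summing over $i$ gives
$r_k\le C\delta\ln\beta$.

Finally, for $k>\kappa$ we have
$r_k\le1-\E w_k\le\E u_\kappa\le\delta+r_\kappa$.
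\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.all}]
Keep the notation of the last proof. We have
$\sum_{k\le\kappa}\bw_k\le C\ln\beta$, so
\[
 \sum_{k\le\kappa}\E z_k\le C\delta\ln^2\beta\qquad\mbox{and}\qquad
 \E u_\kappa\le C\delta\ln\beta .
\]
By~(\ref{eq.flux}), $\E u_{k+1}\le\frac14\E u_k+\pr(u_k>\frac14)$.
Therefore
\begin{equation}\label{eq.tail}
 \sum_{k>\kappa}\E u_k\le\E u_\kappa
 +2\sum_{i\ge0}\pr(u_{\kappa+i}>\tfrac14).
\end{equation}

Let $\mu=\lambda^{1/2}$. Proposition~\ref{prop.r} at load $\mu$ shows
that $\E_\mu u_\kappa\le\delta^{1/2}+r_\kappa(\mu)\le1/16$ if $\beta_0$
is large. Given $i\ge0$, let $t=(i+1)/8$ and
\[
 f=\min\Big\{t,\ \sum_{k\ge\kappa}(u_k-\tfrac18)^+\Big\}.
\]
Then $\E_\mu f\le t\,\pr_\mu(u_\kappa>\frac18)\le t/2$, while $f=t$
whenever $u_{\kappa+i}>\frac14$. Lemma~\ref{lem.tilt}(a) with $A=\beta/4$
gives
\[
 \pr(u_{\kappa+i}>\tfrac14)\le e^{-\beta(i+1)/64}.
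\]
Substituting in~(\ref{eq.tail}), we conclude that
$\Delta\le C\beta^{-1/7}\ln^2\beta\le C\beta^{-1/8}$.
\end{proof}

\subsection{A fixed number of choices}

We now prove Theorems~\ref{thm.fixed} and~\ref{thm.short}. Throughout,
$\beta\ge\beta_0$, and $a\lesssim b$ means $a\le C_db$. Put $z_0=0$, and
for $k\ge0$ define
\[
 D_k=dz_k-z_{k+1},\qquad R_k=dz_k-\lambda(u_k^d-v_k^d).
\]
Then $D_k-R_k=\lambda u_k^d-u_{k+1}$, so for $k\ge1$
\begin{equation}\label{eq.drift}
 \cG z_k=(D_{k-1}-R_{k-1})-(D_k-R_k).
\end{equation}
We have $R_0=0$. For $k\ge1$, the mean value theorem gives
$R_k=d(1-\lambda\xi^{d-1})z_k$ for some $\xi$ between $u_k$ and $v_k$.
Hence
\begin{equation}\label{eq.R}
 |R_k|\lesssim\bw_k|z_k|+(z_k^-)^2 .
\end{equation}

For a sequence $a$, let $\|a\|_*^2=\sum_{k\ge0}d^{-k}a_k^2$; weighted
norms of this kind were used for the model in~\cite{graham05}. Put
$V=\|z\|_*^2$. By~(\ref{eq.s}) we have $\sum_kd^{-k}\bw_k^2\le C\eps$, so
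by~(\ref{eq.R}) and the Cauchy--Schwarz inequality
\begin{equation}\label{eq.R1}
 \sum_kd^{-k}|R_k|\lesssim(\eps V)^{1/2}+V .
\end{equation}

Finally, expanding~(\ref{eq.flux}) about $v_k$ gives
\begin{equation}\label{eq.rec}
 \E z_{k+1}=\lambda dv_k^{d-1}\E z_k+\lambda\E b_k,\qquad\mbox{where }
 v_k^{d-2}z_k^2\le b_k\le d^2z_k^2 .
\end{equation}

\begin{lemma}\label{lem.second}
We have $\Delta\lesssim1/\beta$, $\E\|z\|_1^2\lesssim1/\beta$ and
$\E V\lesssim1/n$.
\end{lemma}

\begin{proof}
Let $\eta=\beta^{-1/2}$, $\mu=\lambda^{1-\eta}$ and
$B=1/\beta+\Delta(\mu)^2$. We shall show that
\begin{equation}\label{eq.boot}
 \E\|z\|_1^2\lesssim B,\qquad\E V\lesssim\eps B,\qquad
 \Delta\lesssim B .
\end{equation}
This suffices. For $\beta(\mu)\ge\beta/2$, so three applications of the
last bound improve the exponent in Theorem~\ref{thm.all} from $1/8$ to
$1$. After enlarging $\beta_0$, we then have $B\lesssim1/\beta$.

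Consider the increasing function $f=\sum_k(u_k-v_k)^+$. We have
$\sum_k(v_k^{1-\eta}-v_k)\le\eta\sum_ks_ke^{-s_k/2}\le C\eta$. So
Lemma~\ref{lem.lower} at load $\mu$ gives
$\E_\mu f\le\Delta(\mu)+C\eta$. By Lemma~\ref{lem.tilt}(a),
\[
 \pr(f>\E_\mu f+t)\le\exp(-t\beta^{1/2}/2).
\]
Thus $\E f^2\le CB$. With Lemma~\ref{lem.lower}, this proves the first
bound in~(\ref{eq.boot}).

Next, the total jump rate is at most $2n$, and each jump changes a single
$z_k$ by $\pm1/n$. So~(\ref{eq.drift}) and summation by parts give
\[
 \cG V\le-\frac2d\sum_{k\ge0}d^{-k}D_k(D_k-R_k)+\frac1n .
\]
Taking expectations, we find $\E\|D\|_*^2\le\E\|R\|_*^2+d/n$.
By~(\ref{eq.R}) and Lemma~\ref{lem.lower} we have
$\E R_k^2\lesssim\bw_k^2B$. Since $1/n\le\eps B$, it follows that
$\E\|D\|_*^2\lesssim\eps B$. But $dz_k=D_k+z_{k+1}$, so
$d\|z\|_*\le\|D\|_*+d^{1/2}\|z\|_*$. This proves the second bound.

For the third, iterate~(\ref{eq.rec}) from $\E z_1=0$ to get
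$\E z_k\lesssim d^k\E V$. Let $m$ be the least integer with
$d^{m-1}\ge2/\eps$. Then $\sum_{k\le m}\E z_k\lesssim B$. For $k\ge m$ we
have $v_k\le1/4$, and so $\E z_{k+1}\le\frac12\E z_k+d^2\E z_k^2$. Hence
\[
 \sum_{k>m}\E z_k\lesssim\E z_m+\E\|z\|_1^2\lesssim B .\qedhere
\]
\end{proof}

The bound on $\E V$ has the correct order.

\begin{lemma}\label{lem.var}
If $\lambda\ge1/2$ then $\E V\ge c_d/n$.
\end{lemma}

\begin{proof}
Let $M=\sum_{k\ge1}(1-d^{-k})z_k$. The sum $\sum_{k\ge0}d^{-k}D_k$
telescopes to 0, so~(\ref{eq.drift}) gives
\[
 \cG M=-(1-1/d)\sum_kd^{-k}R_k .
\]
By Lemma~\ref{lem.second}, we may choose $a=C_d\beta^{-1/2}$ so that
$\pr(|M|\le a-1/n)\ge1/2$. Let $\phi$ be a convex function with
$\phi'(x)=\max\{-a,\min\{x,a\}\}$.

Every jump makes a non-negative contribution to
$\cG\phi(M)-\phi'(M)\cG M$. Arrivals occur at rate at least $n/2$, and
each raises $M$ by between $1/(2n)$ and $1/n$. So they contribute at
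least $1/(16n)$ when $|M|\le a-1/n$. Since $\E[\cG\phi(M)]=0$, we deduce
from~(\ref{eq.R1}) that
\[
 \frac1{32n}\le a\,\E|\cG M|\lesssim(\E V/n)^{1/2}+\E V ,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.fixed}]
The upper bound is part of Lemma~\ref{lem.second}. For the lower bound,
let $L>1$ be a constant depending on $d$, and let $m$ be the least
integer with $\eps d^m\ge L$. Note that
$\lambda v_k^{d-1}=\exp(-s_1d^k)$, and that $s_1\le2\eps$ since
$\lambda\ge1/2$. Iterating~(\ref{eq.rec}) therefore gives
\[
 \E z_{m+1}\ge\tfrac12e^{-6dL}d^m\sum_{k\le m}d^{-k}\E z_k^2 .
\]
By Lemmas~\ref{lem.second} and~\ref{lem.var}, the sum is at least
\[
 \E V-d^{-m}\E\|z\|_1^2\ge(c_d-C_d/L)/n .
\]
Taking $L$ large, we get $\pr(Y(1)\ge m+1)-v_{m+1}\ge c_d/\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.short}]
We have $\bw_k\ge c_d\min\{1,\eps d^k\}$, and
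$\E|z_k|\lesssim\beta^{-1/2}$ by Lemma~\ref{lem.second}. So it is enough
to prove that $\E|z_k|\lesssim\eps d^k\beta^{-1/2}$.

Consider the random walk on $\{1,2,\ldots\}$ that steps up at rate $d$,
steps down at rate 1, and is killed on reaching 0. Let $p_t(i,k)$ be its
transition probabilities. The walk reaches $k$ from $i$ with probability
at most $q_i=\min\{1,d^{k-i}\}$, and then spends expected time at most
$1/(d-1)$ there. Thus
\[
 p_t(i,k)\le q_i,\qquad\int_0^\infty p_t(i,k)\,dt\le q_i .
\]

Run the queues in equilibrium. The linear part of~(\ref{eq.drift}) is
$dz_{k-1}-(d+1)z_k+z_{k+1}$, which is the forward operator of this walk.
Hence, by variation of constants,
\begin{align*}
 z_k(T)={}&\sum_ip_T(i,k)z_i(0)
 +\int_0^T\sum_ip_{T-t}(i,k)\,(R_i(t)-R_{i-1}(t))\,dt\\
 &+\sum_i\int_0^Tp_{T-t}(i,k)\,d\xi_i(t),
\end{align*}
where $\xi_i$ is the martingale part of $z_i$.

The first term tends to 0 as $T\to\infty$, by dominated convergence.
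By~(\ref{eq.R1}) and Lemma~\ref{lem.second}, the expected modulus of the
second is at most
\[
 2d^k\sum_id^{-i}\E|R_i|\lesssim d^k(\eps/n)^{1/2}+d^k/n
 \lesssim\eps d^k\beta^{-1/2}.
\]
The martingales $\xi_i$ have no common jumps. By~(\ref{eq.flux}), the
expected quadratic variation of $\xi_i$ grows at rate
$2\E[u_i-u_{i+1}]/n\le2\eps d^{i+1}/n$. So the third term has second
moment at most
\[
 \frac2n\sum_i\eps d^{i+1}q_i^2\lesssim\frac{\eps d^k}n
 \le\frac{(\eps d^k)^2}\beta .
\]
This proves the bound. The last assertion of the theorem follows because
$\bw_k/\eps\to(d^k-1)/(d-1)$ as $\eps\to0$.
\end{proof}

\section{Chaos}

\subsection{Many idle servers}

As in~\cite{lm07}, we pass from concentration of the empirical
distribution to chaos by using exchangeability.

\begin{proof}[Proof of Theorem~\ref{thm.chaos}]
We may assume that $\beta\ge\beta_0$, since otherwise the bounds are
trivial. Let $\nu$ be the empirical distribution of the queue lengths and
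let $\pi=\cL_{\lambda,d}$. Then $\|\nu-\pi\|_1\le2\|z\|_1$ and
$\|\E\nu-\pi\|_1\le2\Delta$.

The law $\cL^{(r)}$ is obtained by sampling $r$ queues without
replacement. Comparing with sampling with replacement, we have
$\dtv(\cL^{(r)},\E[\nu^{\otimes r}])\le r^2/(2n)$. Also
\[
 \nu^{\otimes r}-\pi^{\otimes r}
 =\sum_{i=1}^r\pi^{\otimes(i-1)}\otimes(\nu-\pi)\otimes
 \nu^{\otimes(r-i)}.
\]
Hence $\dtv(\E[\nu^{\otimes r}],\pi^{\otimes r})\le r\,\E\|z\|_1$, and
the first bound follows from Theorem~\ref{thm.all} and
Lemma~\ref{lem.lower}.

Replacing the last factor in the $i$th term by $\pi^{\otimes(r-i)}$
changes that term by at most $(r-i)\|\nu-\pi\|_1^2$ in norm. So also
\[
 \dtv(\E[\nu^{\otimes r}],\pi^{\otimes r})\le r\Delta+r^2\E\|z\|_1^2,
\]
and the second bound follows from Lemma~\ref{lem.second}.
\end{proof}

\subsection{Few idle servers}

It remains to show that the approximation fails when $\beta$ is bounded.
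Let $N=n\sum_{k\ge1}u_k$ be the total number of customers. The next lemma
says that $N$ is spread over a range of length at least $1/\eps$, whereas
the queues stay close to one another.

\begin{lemma}\label{lem.spread}
For all $j,k\ge0$,
\[
 \lambda\pr(N=j)\le\pr(N=j+1),\qquad\pr(N=j)\le\eps,\qquad
 \E[u_kw_k]\le\pr(Y(1)=k).
\]
\end{lemma}

\begin{proof}
Equating the rates at which $N$ crosses between $j$ and $j+1$ gives
\[
 \pr(N=j+1)=\lambda\pr(N=j)+\E[w_1;\,N=j+1].
\]
This proves the first inequality. Since $\pr(N=0)=\E[w_1;\,N=0]$, it also
shows that $\pr(N=j)\le\E w_1=\eps$. Finally,
$u_kw_k\le u_k-\lambda u_k^d$, and by~(\ref{eq.flux}) the right side has
mean $\E u_k-\E u_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.iff}]
Theorem~\ref{thm.chaos} shows that (a) implies (b), and clearly (b)
implies both (c) and (d).

Suppose that (a) fails; we show that (c) fails. Along a subsequence we
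have $\beta\le b$ for some constant $b$, and hence
$\lambda^n\ge e^{-2b}$ for large $n$. Let $\kappa$ be the least $k$ with
$s_k\ge1$. Then $\E H_{\kappa-1}\le2$ and
$N/n\ge\kappa-1-H_{\kappa-1}$, so $\pr(N/n\ge\kappa-5)\ge1/2$. By
Lemma~\ref{lem.spread}, for $k=\kappa+i$ with $i\ge0$,
\[
 \pr(N/n\ge k)\ge\tfrac12\lambda^{n(i+5)}\ge\tfrac12e^{-2b(i+5)}.
\]
If $N/n\ge k$ then $\sum_{j\ge k}u_j\ge1$, so either $u_k>1/2$ or
$\sum_{j\ge k}u_jw_j\ge1/2$. By Markov's inequality and
Lemma~\ref{lem.spread}, it follows that $\pr(N/n\ge k)\le4\E u_k$. As
$v_k\le\exp(-2^i)$, we obtain
\[
 \E u_k-v_k\ge\tfrac18e^{-2b(i+5)}-\exp(-2^i).
\]
For a suitable fixed $i$ this is a positive constant, so (c) fails.

Now suppose that (d) holds; we deduce (a). The variance of $u_k$ is at
most $1/n$ plus the modulus of the covariance between the indicators of
$Y(1)\ge k$ and $Y(2)\ge k$. So $\sup_k\mathrm{Var}(u_k)\to0$. Fix
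$0<\eta<1/4$. Let $k_1$ be the largest $k\ge0$ with $\E u_k\ge1-\eta$,
and let $k_2$ be the least $k$ with $\E u_k\le\eta$. For $k_1<k<k_2$ and
large $n$,
\[
 \pr(Y(1)=k)\ge\E[u_kw_k]=\E u_k\,\E w_k-\mathrm{Var}(u_k)\ge\eta/2 .
\]
So there are at most $2/\eta$ such $k$, and
$\sum_{k_1<k<k_2}|u_k-\E u_k|\to0$ in probability.

Let $S$ be the sum of $u_kw_k$ over all $k\le k_1$ and all $k\ge k_2$. By
Lemma~\ref{lem.spread},
\[
 \E S\le\pr(Y(1)<k_1)+\E w_{k_1}+\pr(Y(1)\ge k_2)\le3\eta .
\]
With probability tending to 1 we have $u_{k_1}\ge1/2\ge u_{k_2}$, and
then
\[
 \Big|N/n-k_1-\sum_{k_1<k<k_2}u_k\Big|
 \le\sum_{k\le k_1}w_k+\sum_{k\ge k_2}u_k\le2S .
\]
Thus for large $n$ there is a deterministic interval of length $50\eta$
that contains $N/n$ with probability at least $1/2$.
Lemma~\ref{lem.spread} now gives $1/2\le(50\eta n+1)\eps$. Hence
$\liminf\beta\ge1/(100\eta)$, and (a) follows as $\eta$ was arbitrary.
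\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.wait}]
The probability of waiting is $p=\E[u_1^d]=\E u_2/\lambda$. We have
$\lambda^d\le p\le\lambda$ and $p\le\lambda^d+\Delta/\lambda$, so
$p\le\lambda^d+\Delta^{1/2}$. By Theorem~\ref{thm.all}, the two
conditions are sufficient.

Conversely, let $p\to0$, so that $\lambda^d\to0$. If $\beta$ were bounded
along a subsequence, then $\lambda\to1$ and $\pr(Y(1)=1)\to1$ along it.
So (d) of Theorem~\ref{thm.iff} would hold along this subsequence while
(a) failed, which is impossible by the last proof.
\end{proof}

\end{document}
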